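\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\it #1}\par\nobreak\smallskip\noindent\ignorespaces}

\title{\bf THE CLASSIFICATION OF\\ NONCOMMUTATIVE 4-SPHERES\\
AND THE PENTAGONAL INSTANTON}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
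We determine all projections $e\in M_4(A)$, over an arbitrary $C^*$-algebra $A$,
which solve the equations $\ch_0(e)=\ch_1(e)=0$ of Connes and Landi. Apart from
explicit degenerate solutions, which are homotopic to constants, they form three
families.

The first family has seven parameters and contains the three-parameter family of
Connes and Dubois-Violette. The second is labelled by $SL(3,\R)$, and the
rotations give back the spheres $S^4_\theta$. The third is labelled by the
5-planes of $\so(5)$ on which the Cartan 3-form vanishes. Each of the last two
contains a five-parameter family of spheres which have the same Hilbert series as
$S^4$, a homologically nontrivial volume form and a faithful Hilbert space
representation.

The third family includes a sphere whose five coordinates commute or anticommute
according to the sides and diagonals of a pentagon. We solve on it the quartic
equation
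\[
\Big\langle\Big(e-\frac12\Big)[D,e]^4\Big\rangle=\gamma_5
\]
by an isospectral construction which needs only a finite group of isometries.
\end{abstract}

\section{Introduction}

The instanton bundle on $S^4$ is the range of a projection
$e\in M_4(C^\infty(S^4))$ whose entries generate the coordinates. Connes observed
\cite{C} that the first two components of its Chern character vanish as chains,
\begin{equation}\label{eq}
e=e^2=e^*,\qquad \ch_0(e)=0,\qquad \ch_1(e)=0 .
\end{equation}
The next component $\ch_2(e)$ is then a Hochschild cycle, the volume form. The
metric is tied to it by the equation
\begin{equation}\label{quartic}
\Big\langle\Big(e-\frac12\Big)[D,e]^4\Big\rangle=\gamma_5
\end{equation}
for the Dirac operator, where $\langle\ \rangle$ is the normalised trace over the
$4\times4$ matrices.

Connes and Landi \cite{CL} introduced the space ${\rm Gr}_{2,4}$ of all solutions
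of (\ref{eq}) in Hilbert space. They proved that it contains a one-parameter
family of noncommutative spheres $S^4_\theta$, and that (\ref{quartic}) can be
solved on these \cite[Theorems 2 and 3]{CL}. Connes and Dubois-Violette
\cite{CDV1,CDV2} then solved the analogous equations completely in dimension
three. By suspension they obtained a three-parameter family $S^4_{\mathbf u}$ of
solutions of (\ref{eq}). Solutions also occur as bases of the fibrations of
\cite{DHL}. Many other quantum 4-spheres with instantons are known
\cite{DLM,S1,S2,BG}, but they are not built to satisfy (\ref{eq}). For instance
$\ch_1(e)\neq0$ in \cite{DLM}, and $\ch_1(e)$ is only required to be a boundary
in \cite{S2}. We know of no earlier classification in dimension four (cf.\ the
end of \cite{Da}).

In this paper we solve (\ref{eq}) completely, with no Ansatz and no hypothesis on
the $C^*$-algebra. Put $F=2e-1$. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the
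Pauli matrices, and let $\tau_0=1$, $\tau_k=i\sigma_k$. Three families appear:
\begin{align}
F&=\begin{bmatrix}t&u\\u^*&-t\end{bmatrix},\qquad
u=\sum_{\mu=0}^3e^{i\varphi_\mu}(x_\mu+ic_\mu t)\,\tau_\mu ,\qquad
\varphi_\mu,c_\mu\in\R,\ \varphi_0=0; \label{I}\\
F&=\begin{bmatrix}a\cdot\sigma&z\\z^*&-(Ma)\cdot\sigma\end{bmatrix},\qquad
M\in SL(3,\R); \label{II}\\
F&=\sum_{j=1}^5X_j\,x_j . \label{III}
\end{align}
The generators $t$, $x_\mu$, $x_j$ and $a=(a_1,a_2,a_3)$ are self-adjoint, and $z$
is a single generator times the $2\times2$ unit matrix. In (\ref{III}) the Lie
algebra $\so(5)$ is realised by hermitian matrices in its spin representation,
and the $X_j$ are a basis of any 5-plane on which its Cartan 3-form vanishes.

Our main result is Theorem \ref{main}. Up to conjugation by a constant unitary,
{\it every solution of (\ref{eq}) has one of these three forms, or belongs to an
explicit list of degenerate solutions, each homotopic to a constant projection.}
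In particular the three families contain every solution which is nontrivial in
$K$-theory.

The spheres $S^4_{\mathbf u}$ are the case $c=0$ of (\ref{I}), and $S^4_\theta$ is
also the case of (\ref{II}) where $M$ is a rotation. We show in Theorem
\ref{structure} that the three families contribute $7$, $5$ and (at least) $5$
effective parameters, and that they contain new spaces which really have
dimension four. In Theorem \ref{dirac} we solve (\ref{quartic}) on a member of the
third family.

The method is as follows. The isomorphism $SU(4)\simeq{\rm Spin}(6)$ turns
$\ch_1(e)=0$ into the vanishing of the Pfaffian and of the Cartan 3-form on a
linear space of bivectors in $\R^6$ (Section II). The first condition leaves three
kinds of spaces and some exceptional ones, and positivity in Hilbert space
disposes of the exceptional ones (Section III). The second condition then gives
one family for each of the three kinds (Section IV).

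\section{The Chern character and null spaces of bivectors}

By a {\it solution} we mean a nonzero unital $C^*$-algebra $A$, generated by the
entries of an $e\in M_4(A)$ which satisfies (\ref{eq}). These are the admissible
quotients of $C({\rm Gr}_{2,4})$ in the language of \cite{CL}. Two solutions are
{\it equivalent} if they differ by an isomorphism of algebras and a conjugation by
$U(4)$.

Up to a nonzero constant,
\begin{equation}
\ch_j(e)=\langle F\ot F\ot\cdots\ot F\rangle\in A\ot(A/\C1)^{\ot 2j},
\end{equation}
where the matrix indices of the $2j+1$ factors are contracted as in a product.

The {\it support} of $F$ is the smallest real space $W$ of hermitian matrices with
$F\in W\ot A_{sa}$. If $X_a$ is a basis of $W$, then $F=\sum X_ax_a$ with linearly
independent self-adjoint $x_a$. We identify a linear form $y$ on $W$ with the
element $y(F)$ of $A$ and call it a {\it coordinate}. A nonzero linear form is thus
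a nonzero element of $A$.

Let $\g$ be the space of traceless hermitian $4\times4$ matrices. We call a
subspace $W\subset\g$ {\it null} if $\langle XYZ\rangle=0$ for all $X,Y,Z\in W$.

\begin{lemma}\label{null}
A projection $e\in M_4(A)$ satisfies (\ref{eq}) if and only if the support of $F$
is a null subspace of $\g$.
\end{lemma}

The condition is clearly sufficient. For the converse write
$F=T_0+\sum_{a\geq1}T_ax_a$, with $1,x_1,x_2,\dots$ self-adjoint and linearly
independent. The $T_a$, $a\geq0$, span the support. The equation $\ch_0(e)=0$ says
that they are traceless, and $\ch_1(e)=0$ says that $\langle T_aT_bT_c\rangle=0$
for $a\geq0$ and $b,c\geq1$. Hence
\[
0=\langle T_0\rangle=\langle T_0F^2\rangle
=\langle T_0^3\rangle+2\sum_{a\geq1}\langle T_0^2T_a\rangle\,x_a ,
\]
so the remaining triple traces vanish as well. This proves the lemma.

\medskip
Let $E=\R^6$, with scalar product $(\ ,\ )$ and orthonormal basis $\ve_j$, and put
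$\ve_{jk}=\ve_j\wedge\ve_k$. Let $\kappa_j$ be self-adjoint generators of its
Clifford algebra. We identify $\Lambda^2E$ with $\g$ by letting $\ve_{jk}$ act as
$i\kappa_j\kappa_k$ on half-spinors. Conjugation by $SU(4)$ becomes the action of
$SO(6)$. We write $\times$ for the Lie bracket of $\Lambda^2E=\so(6)$,
\begin{equation}\label{bracket}
(a\wedge b)\times(c\wedge d)=(b,c)\,a\wedge d-(a,c)\,b\wedge d
-(b,d)\,a\wedge c+(a,d)\,b\wedge c .
\end{equation}
The polarised Pfaffian $p$, which is symmetric, and the Cartan form $f$, which is
alternating, are defined by
\[
X\wedge Y\wedge Z=p(X,Y,Z)\,\ve_1\wedge\dots\wedge\ve_6,\qquad
f(X,Y,Z)=(X\times Y,Z).
\]
For the appropriate half-spin representation, a check on the $\ve_{jk}$ gives
\begin{equation}\label{pf}
\langle XYZ\rangle=p(X,Y,Z)+i\,f(X,Y,Z).
\end{equation}
So $W$ is null exactly when $p$ and $f$ both vanish on it. It also follows that
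$X^2$ is a scalar exactly when $X\wedge X=0$, that is, when $X$ is decomposable.

Let $N\subset E$ be an oriented plane and $Q=N^\perp$. In a suitable basis of
$\C^4$ the unit bivector of $N$ is $\gamma_N={\rm diag}(1,1,-1,-1)$. Then
$\Lambda^2Q$ consists of the block diagonal matrices with traceless blocks, and
$N\wedge Q$ of the off-diagonal ones. For $Y,E_1,E_2\in\Lambda^2Q$ and
$O_1,O_2\in N\wedge Q$ one has
\begin{equation}\label{parity}
\begin{split}
p(Y,E_1+O_1,E_2+O_2)&=p(Y,O_1,O_2),\\
f(Y,E_1+O_1,E_2+O_2)&=f(Y,E_1,E_2)+f(Y,O_1,O_2).
\end{split}
\end{equation}

By (\ref{pf}), the equality $\langle YF^2\rangle=0$ gives a relation in $A$ for each
$Y\in\g$,
\begin{equation}\label{rel}
\sum_{a,b}p(Y,X_a,X_b)\,x_ax_b+i\sum_{a<b}f(Y,X_a,X_b)\,[x_a,x_b]=0 .
\end{equation}
Positivity will mainly be used through the next lemma.

\begin{lemma}\label{pos}
Let $y_1,\dots,y_k$ be linearly independent commuting coordinates of a solution
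with support $W$. Let $Y\in\g$ be such that $f(Y,\cdot,\cdot)$ vanishes on
$\bigcap\ker y_j$, and such that $p(Y,X,X)=S(y_1(X),\dots,y_k(X))$ on $W$ for a
quadratic form $S$.
\begin{itemize}
\item[{\rm a)}] $S$ vanishes on the joint spectrum of the $y_j$.
\item[{\rm b)}] The case $k=1$, $S=y_1^2$ cannot occur.
\end{itemize}
\end{lemma}

Indeed (\ref{rel}) takes the form $S(y)=\sum_j i[y_j,y_j']$ with $y_j'\in A$. Extend
a character of $C^*(1,y_1,\dots,y_k)$ to a state $\phi$ of $A$. The Schwarz
inequality gives $\phi(y_jb)=\phi(y_j)\phi(b)=\phi(by_j)$ for all $b\in A$. Hence
$\phi(S(y))=0$, which is a). In case b) the nonzero self-adjoint element $y_1$
would have spectrum $\{0\}$.

\section{Spaces of bivectors with vanishing Pfaffian}

Complex linear spaces of degenerate $6\times6$ skew matrices have been studied by
Manivel and Mezzetti \cite{MM}, by Comaschi \cite{Com}, and by B\"ohning and von
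Bothmer \cite{BB}. The next lemma is of the same nature. We need it over $\R$ and
for spaces of any dimension, so we give a direct proof.

We use two elementary facts. Planes which meet pairwise in a nonzero vector
either share a line or lie in a 3-space. A linear space of maps of rank at most one
has either a common kernel of codimension at most one or a common image line.

We regard a bivector $X$ also as a skew form on $E$. When it has rank four, $K(X)$
denotes its kernel, which is a plane.

\begin{lemma}\label{pfaff}
Let $p$ vanish on $W\subset\Lambda^2E$. Then one of the following holds.
\begin{itemize}
\item[{\rm a)}] $W\subset N\wedge E$ for a plane $N$.
\item[{\rm b)}] $W\subset\Lambda^2Q+v\wedge Q^\perp$ for a 4-space $Q$ and a unit
vector $v\in Q$.
\item[{\rm c)}] $W\subset\Lambda^2H$ for a hyperplane $H$, and the $X\wedge X$,
$X\in W$, span $\Lambda^4H$.
\item[{\rm d)}] There are a linear isomorphism $E\simeq\R^3\ot\R^2$, not necessarily
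isometric, and a nondegenerate $q\in S^2\R^2$, such that $W$ is one of the following
subspaces of $\Lambda^2\R^3\ot S^2\R^2\subset\Lambda^2E$:
\begin{align}
W&=\Lambda^2\R^3\ot q+x\ot L, && 0\neq x\in\Lambda^2\R^3,\quad q\in L\subset S^2\R^2;
\label{ex1}\\
W&=\Lambda^2\R^3\ot q+\mathfrak a\ot q', && \mathfrak a\subset\Lambda^2\R^3,\quad
\dim\mathfrak a\geq2,\quad q'\notin\R q. \label{ex2}
\end{align}
\end{itemize}
\end{lemma}

Suppose first that the planes $K(X)$, $X\in W$, lie in a hyperplane $v^\perp$. This
includes the case where $W$ has no element of rank four. The elements of rank four,
if there are any, are dense in $W$, so every element of $W$ restricts to a form of
rank at most two on $v^\perp$. By the first fact these restrictions lie in
$v'\wedge v^\perp$ for some $v'$, or in $\Lambda^2P$ with $\dim P=3$. This gives a)
or b).

From now on the $K(X)$ span $E$. If they share a vector $k\neq0$, then
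$W\subset\Lambda^2H$ with $H=k^\perp$. The plane $K(X)$ is spanned by $k$ and by the
Hodge dual of $X\wedge X$ in $H$, so we get c). We therefore assume that they share no
such vector.

We claim that three of the kernels span $E$. Suppose not. By the first fact some
two kernels intersect trivially. So a generic triple $K_1,K_2,K_3$ has pairwise
trivial intersections and spans a 5-space $U$. There is a relation $k_1+k_2+k_3=0$
with $0\neq k_i\in K_i$. Let $U'$ be the plane spanned by the $k_i$. The $K_i$
project to independent lines of $U/U'$, so $U'$ is the intersection of the three
spaces $K_i+K_j$.

For generic $T\in W$ the plane $K(T)$ is not contained in $U$, and it meets each
$K_i+K_j$ nontrivially. Hence the line $K(T)\cap U$ lies in $U'$. All the maps
$T:U'\to E$, $T\in W$, therefore have rank at most one. They have no common kernel,
so they have a common image line $\R v$. Then $K(T)\perp v$ for generic $T$, hence
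for all $T$ of rank four. This contradiction proves the claim.

Thus $E=K_1\oplus K_2\oplus K_3$ with $K_i=K(X_i)$. Every $T\in W$ vanishes on
$K_i\times K_i$, because $X_i\wedge X_i\wedge T=0$. In bases of the $K_i$ it is given by
three $2\times2$ matrices $t_3,t_1,t_2$, its restrictions to $K_1\times K_2$,
$K_2\times K_3$ and $K_3\times K_1$. With
$J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, its Pfaffian is a fixed
nonzero multiple of
\begin{equation}\label{tri}
\Tr(t_3J\,t_1J\,t_2J).
\end{equation}
For $X_i$ the only nonzero block is $t_i$, and $m_i=t_iJ$ is invertible. The product
$m=m_3m_1m_2$ is traceless by (\ref{tri}), so $m^2$ is a nonzero scalar.

Changes of bases $g_i$ replace $m_3,m_1,m_2$ by multiples of $g_1m_3g_2^{-1}$,
$g_2m_1g_3^{-1}$, $g_3m_2g_1^{-1}$. Take $g_1=1$, $g_2=m^{-1}m_3$, $g_3=m^{-1}g_2m_1$
and rescale the $X_i$. Then all the $m_i$ equal $m$, and $q=mJ^{-1}$ is symmetric.
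For any $T\in W$ the equation $p(T,X_1,X_2)=0$ now reads $\Tr(t_3J)=0$. So $t_3$ is
symmetric, and so are $t_1$ and $t_2$. In the dual basis this says
\[
\Lambda^2\R^3\ot q\ \subset\ W\ \subset\ \Lambda^2\R^3\ot S^2\R^2 .
\]
On symmetric matrices (\ref{tri}) is a nonzero alternating form, so $t_1,t_2,t_3$ are
linearly dependent. This remains true when multiples of $q$ are added to them. The
image of $W$ in $\Lambda^2\R^3\ot(S^2\R^2/\R q)$ thus consists of tensors of rank at
most one. The second fact gives d), and Lemma \ref{pfaff} is proved.

\medskip
We call $W$ {\it odd} if it anticommutes with a self-adjoint unitary of $M_4(\C)$.

\begin{lemma}\label{exc}
If the support $W$ of a solution is of type {\rm d)}, then it is odd.
\end{lemma}

We treat the two cases in turn.

\head{The case (\ref{ex1}) does not occur}
Write $x=h_1\wedge h_2$ for a basis $h_i$ of $\R^3$. Put $\Pi=\spn(h_1,h_2)$,
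$Q=\Pi\ot\R^2$, $N=Q^\perp$ and
\[
W_0=x\ot L\ \subset\ G=x\ot S^2\R^2\ \subset\ \Lambda^2Q .
\]
The elements of $W$ are the $w+X_v$, with $w\in W_0$, $v\in\Pi$ and
$X_v=(h_3\wedge v)\ot q$. Linear forms in $v$ are thus coordinates. Fix an orthonormal
basis $\nu_1,\nu_2$ of $N$. Since $q$ is nondegenerate, there is a basis $\eta_1,\eta_2$
of $\R^2$ such that
\[
X_v=E_v+O_v,\qquad E_v\in\Lambda^2Q,\qquad
O_v=\nu_1\wedge(v\ot\eta_1)+\nu_2\wedge(v\ot\eta_2).
\]
For $Y\in\Lambda^2Q$ put $S_Y(v)=p(Y,O_v,O_v)$. By (\ref{parity}) this is $p(Y,X,X)$
for $X=w+X_v$. One has
$O_v\wedge O_v=-2\,\nu_1\wedge\nu_2\wedge(v\ot\eta_1)\wedge(v\ot\eta_2)$. Hence
$Y\mapsto S_Y$ maps $\Lambda^2Q$ onto the quadratic forms on $\Pi$, with kernel $G$.

We first show that $E_v\in G$. The equation $p(X_v,X_v,X_v)=0$ gives $S_{E_v}(v)=0$.
The linear maps $v\mapsto S_{E_v}$ with this property form a space of dimension
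$6-4=2$, so for some $v_0\in\Pi$,
\[
S_{E_v}(v')=\det(v',v)\det(v',v_0).
\]
Suppose $v_0\neq0$, and take $Y=E_{v_0}$ and $y=\det(\cdot,v_0)$. Then $S_Y=y^2$. For
$w,w'\in W_0$, (\ref{parity}) gives
\[
f(Y,w,w')=f(X_{v_0},w,w')=0,\qquad f(Y,w,X_{v_0})=f(Y,w,Y)=0 .
\]
So $f(Y,\cdot,\cdot)$ vanishes on $\ker y=W_0+\R X_{v_0}$, against Lemma \ref{pos} b).
Thus $v_0=0$ and $E_v\in G$.

Suppose next that $f$ is nonzero on the 3-space $G$. Fix $v\neq0$ and put
$y=\det(\cdot,v)$. By (\ref{parity}) $f$ vanishes on $W_0+\R E_v$, which therefore lies
in a plane $\spn(g_1,g_2)\subset G$. Choose $Y\in\Lambda^2Q$ with $S_Y=y^2$, and add to
it an element of $G$ so that $f(Y,g_1,g_2)=0$. Again $f(Y,\cdot,\cdot)$ vanishes on
$\ker y$, against Lemma \ref{pos} b).

Suppose finally that $f$ vanishes on $G$. By (\ref{bracket}), the component of
$O_{h_1}\times O_{h_2}$ in $\Lambda^2Q$ is
\[
Z=-x\ot(\eta_1\ot\eta_1+\eta_2\ot\eta_2),
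\]
a nonzero element of $G$. Hence $S_Z=0$ and
$f(Z,w+X_v,w'+X_{v'})=|Z|^2\det(v,v')$. This has two consequences. The relation
(\ref{rel}) for $Y=Z$ says that the two components $y_1,y_2$ of $v$ commute in $A$.
Also $Z\notin W_0$, because $W$ is null, so $\dim W_0\leq2$.

The $Y\in\Lambda^2Q$ for which $f(Y,\cdot,\cdot)$ vanishes on $W_0$ thus form a subspace
of codimension at most one. By Lemma \ref{pos} a), two linearly independent quadratic
forms vanish on the joint spectrum of $y_1,y_2$. That spectrum then lies on a line
through $0$, so $y_1$ and $y_2$ are linearly dependent in $A$. This is a contradiction.

\head{The case (\ref{ex2})}
Here $W$ has codimension at most one in $U=\Lambda^2\R^3\ot\spn(q,q')$. Choose
$v\neq0$ with $v\wedge\R^3\subset\mathfrak a$. The complex pencil spanned by $q,q'$
contains a square $\eta\ot\eta$ with $0\neq\eta\in\C^2$. Put $P=\C^3\ot\eta$, and complete
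$n_1=v\ot\eta$ to a basis $n_1,n_2,n_3$ of $P$. Then $\Lambda^2P\subset U_\C$ and
$n_1\wedge P\subset W_\C$. We extend the scalar product bilinearly and consider
\[
b=-(n_1\wedge n_2)\times(n_1\wedge n_3)
=(n_1,n_1)\,n_2\wedge n_3+(n_1,n_2)\,n_3\wedge n_1+(n_1,n_3)\,n_1\wedge n_2 .
\]
This bivector lies in $\Lambda^2P$, is orthogonal to $W_\C$, and vanishes only if
$n_1\perp P$. The orthogonal of $W_\C$ in $U_\C$ has dimension at most one. Up to
scalars the pencil contains two real squares, or one real square, or two conjugate
ones.

Two real squares would give two linearly independent bivectors $b$, which is
impossible.

If there is only one, the pencil is spanned by $\eta\ot\eta$ and
$\eta\ot\eta'+\eta'\ot\eta$ for a real basis $\eta,\eta'$. Rescaling $v$, we can take
$n_i=h_i\ot\eta$ real and orthonormal. Let $n_i'\neq0$ be the component of $h_i\ot\eta'$
orthogonal to $P$. The bivectors $X_{ij}=n_i\wedge n_j'-n_j\wedge n_i'$ lie in $U$ and
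are orthogonal to $b\neq0$, so they lie in $W$. But
$f(n_1\wedge n_2,X_{31},X_{32})=-|n_3'|^2\neq0$, which is again impossible.

So $\eta$ is not proportional to a real vector, and $E_\C=P\oplus\bar P$. If $b$ were
nonzero, $b$ and $\bar b$ would be independent. Hence $n_1\perp P$.

If $W=U$ this holds for every $v$, so $P$ is isotropic. The rotation equal to $i$ on $P$
and to $-i$ on $\bar P$ acts as $-1$ on $W_\C=\Lambda^2P+\Lambda^2\bar P$. It lifts to a
unitary $g\in SU(4)$ which anticommutes with $W$. So does $\chi(g)$, for any odd function
$\chi:U(1)\to\{\pm1\}$. Thus $W$ is odd.

There remains the case $\dim W=5$. Let $N$ be spanned by the real and imaginary parts of
the isotropic vector $n_1$, and let $Q=N^\perp$. Then $P=\C n_1\oplus P_0$ with
$P_0\subset Q_\C$. The space $W_\C$ is spanned by $n_1\wedge P_0$, its conjugate, and one
element of $\Lambda^2Q$. Now $n_1\wedge Q_\C$ is an eigenspace of ${\rm ad}\,\gamma_N$,
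that is, one of the two off-diagonal blocks. Hence
\[
W=\Big\{\begin{bmatrix}t\alpha&u\\u^*&t\beta\end{bmatrix}:\ t\in\R,\ u\in\mathcal P\Big\},
\]
where $\mathcal P\subset M_2(\C)$ is a {\it complex} plane and $\alpha,\beta$ are traceless
and hermitian, not both zero. Exchanging the blocks if necessary, we may assume
$\alpha=\sigma_3$.

Since $W$ is null, $\Tr(\alpha uu'^*)+\Tr(\beta u^*u')=0$ for $u,u'\in\mathcal P$.
Replacing $u$ by $iu$ shows that both terms vanish. The vanishing of the first says that
the second row of $u$ is obtained from the first by a fixed unitary. Diagonalising this
unitary we get
\[
u=\begin{bmatrix}z_1&z_2\\\omega_1z_1&\omega_2z_2\end{bmatrix},\qquad|\omega_j|=1,
\]
with $z_1,z_2$ arbitrary. The vanishing of the second term says that $\beta$ has zero
diagonal.

Now view the $z_j$ as elements of $A$, where they are nonzero. The $(1,2)$ entry of
$F^2=1$ is $\bar\omega_1z_1z_1^*+\bar\omega_2z_2z_2^*=0$, and positivity forces
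$\omega_2=-\omega_1$. The vectors $\xi_j=(1,\omega_j,0,0)$ are then orthogonal and
exchanged by $\alpha$. The self-adjoint unitary equal to $+1$ on $\xi_1$ and $(0,0,0,1)$,
and to $-1$ on $\xi_2$ and $(0,0,1,0)$, anticommutes with $W$. This completes the proof of
Lemma \ref{exc}.

\section{The noncommutative 4-spheres}

Let $W$ be the support of a solution. By Lemmas \ref{null}, \ref{pfaff} and \ref{exc}, it
is odd or of one of the types a), b), c). We now impose $f=0$ in each case.

\head{The odd solutions}
If $W$ anticommutes with a self-adjoint unitary $\gamma$, then in an eigenbasis of $\gamma$
\begin{equation}\label{D1}
F=\begin{bmatrix}0&u\\u^*&0\end{bmatrix},\qquad
u\ \hbox{a unitary of size $2\times2$ or $1\times3$ over }A .
\end{equation}
Every odd space is null. The self-adjoint unitaries $F\cos s+\gamma\sin s$ join $F$ to the
constant $\gamma$.

\head{The first family}
In case a) the elements of $W$ are matrices
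$\left[\begin{smallmatrix}t&u\\u^*&-t\end{smallmatrix}\right]$ with $t\in\R$ and
$u\in M_2(\C)$. With the symplectic form $\Omega(u,u')={\rm Im}\Tr(uu'^*)$ one has
\begin{equation}
\langle X_1X_2X_3\rangle=\frac i2\big(t_1\Omega(u_2,u_3)+t_2\Omega(u_3,u_1)
+t_3\Omega(u_1,u_2)\big).
\end{equation}
If $t=0$ on $W$, then $W$ is odd. Otherwise $W$ is null exactly when $W\cap\ker t$ is
isotropic for $\Omega$. This means that
\begin{equation}\label{lag}
W\subset\mathcal L\oplus\R(\gamma_N+u_0)
\end{equation}
for a Lagrangian $\mathcal L\subset M_2(\C)$ and some $u_0\in i\mathcal L$, both viewed as
off-diagonal matrices.

In the basis $\tau_\mu$ a Lagrangian is $g\R^4$ with $g\in U(4)$. As in \cite{CDV1}, write
$g=k\,d\,k'$ with $k\in SO(4)$, $d$ diagonal and $k'\in O(4)$. Block diagonal conjugations
act on $u$ through $U(1)\cdot SO(4)$. They bring $\mathcal L$ to
$\spn_\R(e^{i\varphi_\mu}\tau_\mu)$ with $\varphi_0=0$, and $F$ takes the form (\ref{I}).
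The equation $F^2=1$ becomes
\begin{equation}
t\ \hbox{central},\qquad uu^*=u^*u=1-t^2 .
\end{equation}

\head{The second family}
In case b) let $\nu_1,\nu_2$ be an orthonormal basis of $N=Q^\perp$. The bivector
$v\wedge\nu_1$ is an off-diagonal self-adjoint unitary, and a block diagonal conjugation
makes its upper block equal to $1$. The upper block of
$v\wedge\nu_2=\pm\gamma_N\times(v\wedge\nu_1)$ is then $\pm i$. So the elements of $W$ are
matrices $\left[\begin{smallmatrix}a\cdot\sigma&z\\\bar z&-b\cdot\sigma\end{smallmatrix}\right]$
with $a,b\in\R^3$ and $z\in\C$, and
\begin{equation}
\langle X_1X_2X_3\rangle=\frac i2\big(\det(a_1,a_2,a_3)-\det(b_1,b_2,b_3)\big).
\end{equation}
Thus $W$ is null exactly when $a,b:W\to\R^3$ pull the determinant back to the same 3-form.

If this form is nonzero, then $a$ and $b$ are onto, and both have the same kernel as the
form. Hence $b=Ma$ with $\det M=1$, which is (\ref{II}). The equation $F^2=1$ becomes
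\begin{equation}\label{gwa}
[a_j,a_k]=0,\qquad a\,z=z\,Ma,\qquad zz^*=1-|a|^2,\qquad z^*z=1-|Ma|^2 .
\end{equation}
These relations define a generalized Weyl algebra in the sense of Bavula \cite{Ba}. The
construction resembles the two-dimensional suspensions of \cite{S1,BG}.

If the form is zero, then $a$ and $b$ each take values in a plane. After a simultaneous
rotation,
\begin{equation}\label{D2}
F=\begin{bmatrix}a_1\sigma_1+a_2\sigma_2&z\\
z^*&-b_1\sigma_1-b_2(\sigma_2\cos\psi+\sigma_3\sin\psi)\end{bmatrix}.
\end{equation}
For $\sin\psi=0$ this anticommutes with ${\rm diag}(\sigma_3,-\sigma_3)$. For $\sin\psi\neq0$
the equation $F^2=1$ reads
\begin{gather*}
[a_1,a_2]=[b_1,b_2]=0,\qquad a_1z=zb_1,\qquad a_2z=zb_2=0,\\
a_1^2+a_2^2+zz^*=b_1^2+b_2^2+z^*z=1 .
\end{gather*}
These relations imply $F^2=1$ for every value of $\psi$. Moving $\psi$ to $0$ joins $F$ to an
odd solution, and hence to a constant.

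\head{The third family}
In case c) we take $H=\ve_6^\perp$, so that $W\subset\so(5)$. The form $p$ vanishes on all of
$\so(5)$. Let $W'$ be a maximal null subspace of $\so(5)$ containing $W$. Maximality means
that $W'$ is the orthogonal of $W'\times W'$ in $\so(5)$, so
\begin{equation}\label{ten}
\dim W'+\dim(W'\times W')=10 .
\end{equation}
In particular $\dim W'\geq4$. If $\dim W'=5$, then $F$ has the form (\ref{III}).

Suppose $\dim W'=4$. By (\ref{ten}) the bracket is injective on $\Lambda^2W'$. The relations
(\ref{rel}) for $Y\in\so(5)$ then say that $A$ is commutative. Its spectrum embeds in the set
of unit bivectors $X\in W$ with $X\wedge X=0$. The five components of $X\wedge X$ are linearly
independent quadratic forms on $W$, by c). They have no common factor, since $\dim W\leq4$.
Their common zeros therefore have codimension at least two, and the set in question is a real
algebraic set of dimension at most one. It is thus a finite graph. The Grassmannian of planes
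in $\C^4$ is simply connected, so $e$ is homotopic to a constant.

Suppose $\dim W'\geq6$. We show that $W'$ is odd. (Null spaces of maximal dimension in complex
semisimple Lie algebras were described by Hivert \cite{Hi}; we check directly the real case
we need.) For $X\in W'$, the space $W'$ is isotropic for $f(X,\cdot,\cdot)$, whose radical is
the centraliser of $X$.

The nonzero singular elements of $\so(5)$ form two disjoint cones, each over a six-dimensional
orbit. If $W'$ had no regular element, $W'\setminus\{0\}$ would lie in one of them. Then $W'$
would lie in the tangent space $\R X\oplus(\so(5)\times X)$ at any of its nonzero points. On
this space $f(X,\cdot,\cdot)$ has rank six, which gives $\dim W'\leq4$. So $W'$ has regular
elements. For these the form has rank eight. Hence $\dim W'=6$, and $W'$ contains the
centraliser of each of its regular elements.

Let $X\in W'$ be regular, with centraliser $\mathfrak t$. Let $Y\in W'\ominus\mathfrak t$ and
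$X'\in\mathfrak t\setminus\R X$. For small $s$ write $X+sY={\rm Ad}(g_s)X_s$ with
$X_s\in\mathfrak t$ and $g_0=1$, smoothly in $s$. Then ${\rm Ad}(g_s)X'$ centralises $X+sY$, so
it lies in $W'$. Differentiating at $s=0$ shows that $W'\ominus\mathfrak t$ is stable under
${\rm ad}X'\,({\rm ad}X)^{-1}$. This operator acts by four distinct scalars on the four real
root planes. Being isotropic of dimension four, $W'\ominus\mathfrak t$ is a sum of one line in
each of them.

Take $\mathfrak t=\spn(\ve_{12},\ve_{34})$. The root planes are
\[
\spn(\ve_{15},\ve_{25}),\qquad\spn(\ve_{35},\ve_{45}),\qquad
\spn(\ve_{13}\mp\ve_{24},\ \ve_{14}\pm\ve_{23}).
\]
Using the maximal torus we arrange that $\ve_{15},\ve_{35}\in W'$. Their bracket $-\ve_{13}$ is
orthogonal to $W'$, so the other two lines are spanned by $\ve_{14}\pm\ve_{23}$. Thus
$W'=\spn(\ve_1,\ve_3)\wedge\spn(\ve_2,\ve_4,\ve_5)$, which anticommutes with $\ve_{13}$.

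\medskip
All cases have now been covered, and we have proved the following.

\begin{theorem}\label{main}
Let $A$ be a unital $C^*$-algebra generated by the entries of a projection $e\in M_4(A)$, and
let $F=2e-1$.
\begin{itemize}
\item[{\rm a)}] One has $\ch_0(e)=\ch_1(e)=0$ if and only if, after conjugation by an element
of $U(4)$, either $F$ has one of the forms (\ref{I}), (\ref{II}), (\ref{III}), or it is
degenerate in one of the following ways:
\begin{itemize}
\item[--] $F$ has the form (\ref{D1}) or (\ref{D2});
\item[--] $A$ is commutative, its spectrum lies in a finite graph, and the support of $F$ is a
null subspace of $\so(5)$ of dimension at most four.
\end{itemize}
\item[{\rm b)}] Every degenerate solution is homotopic, through projections of $M_4(A)$, to a
constant projection. Hence every solution with $[e]\notin\Z[1]$ in $K_0(A)$ belongs to one of
the three families.
\end{itemize}
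\end{theorem}

\section{The structure of the new spheres}

We now check that the three families produce spaces of dimension four, and count them.

Let $W$ be a null 5-plane, $V=W^*\ot\C$, and let $F\in W\ot V$ be the tautological element. Put
\[
R=\{\langle Y\,F\ot F\rangle:\ Y\in\g_\C\}\subset V\ot V,\qquad \Bc_W=T(V)/(R).
\]
In $M_4(\Bc_W)$ one has $F^2=C\cdot1$ for an element $C$ of degree two. It commutes with $F$,
so it is central. The polynomial algebra of the sphere is $\Ac_W=\Bc_W/(C-1)$, and $A_W$
denotes its $C^*$-completion. We write
\[
K_n=\bigcap_{j}V^{\ot j}\ot R\ot V^{\ot(n-2-j)},\qquad
\omega=\langle F^{\ot5}\rangle\in V^{\ot5}.
\]
The tensor $\omega$ is cyclically invariant, and its image as a chain of $\Ac_W$ is a nonzero
multiple of $\ch_2(e)$. Products of three elements of $W$ are traceless, so
\begin{equation}\label{syz}
\omega\in K_5,\qquad \langle XX'\,F\ot F\ot F\rangle\in K_3\quad(X,X'\in W).
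\end{equation}
Thus $\omega$ plays the role of the multilinear forms of \cite{DV}.

We call $W$ {\it regular} if $\Bc_W$ is Koszul with Hilbert series $(1-s)^{-5}$, $C$ is not a
zero divisor, and $\omega\neq0$. The graded algebra associated with $\Ac_W$ is then
$\Bc_W/(C)$, which has the same Hilbert series as for the ordinary $S^4$.

\head{The volume form}
Let $W$ be regular. We show that $\ch_2(e)$ is not a boundary, using the standard properties of
Hochschild homology \cite{L}. The Koszul resolution of $\Bc=\Bc_W$ has length five, so
$HH_5(\Bc)\subset\Bc\ot K_5$ has no $C$-torsion. The chain $1\ot\omega$ is a cycle, by cyclic
invariance. Its class is therefore nonzero in $HH_5(\Bc)[C^{-1}]=HH_5(\Bc[C^{-1}])$.

The substitution $x\mapsto rx$, $x\in V$, identifies $\Bc[C^{-1}][r]/(r^2-C)$ with
$\Ac_W\ot\C[r^{\pm1}]$. This extension of $\Bc[C^{-1}]$ is free on the central elements $1,r$.
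It induces an injection on $HH_5$, since composing with the trace gives multiplication by two.
By the K\"unneth formula our class becomes
\[
\alpha\times r^5+\beta\times r^4dr\neq0,\qquad\alpha\in HH_5(\Ac_W),\quad\beta\in HH_4(\Ac_W).
\]
Contracting with $r\partial_r$ and setting $r=1$ gives $\beta=\pm[\omega]$. Setting $r=1$ directly
gives $\alpha=[1\ot\omega]=\frac15B[\omega]$, where $B$ is Connes' operator. Hence
$[\omega]\neq0$ in $HH_4(\Ac_W)$.

\head{The pentagon}
For $j\in\Z/5$ let $T_j=\ve_j\wedge\ve_{j+1}\in\so(5)$. These are self-adjoint unitaries, and
\begin{equation}\label{T}
T_jT_{j+1}=-T_{j+1}T_j,\qquad T_jT_{j+2}=T_{j+2}T_j,\qquad T_1T_2T_3T_4T_5=i .
\end{equation}
A word in the $T_j$ has nonzero trace only if all five letters occur with the same parity. So
$W_\star=\spn(T_j)$ is null, and the ten products $T_jT_k$, $j<k$, are linearly independent. The
algebra $\Ac_\star=\Ac_{W_\star}$ has the presentation
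\begin{equation}\label{penta}
x_j=x_j^*,\qquad x_jx_{j+1}=x_{j+1}x_j,\qquad x_jx_{j+2}=-x_{j+2}x_j,\qquad\sum x_j^2=1 .
\end{equation}
We call it the {\it pentagonal sphere}.

Near $W_\star$ the null 5-planes of $\so(5)$ form an analytic manifold of dimension $25-10=15$.
Indeed the $T_j\times T_{j+1}=\ve_{j,j+2}$ are a basis of $\so(5)\ominus W_\star$, so the numbers
$(\delta T_k,T_j\times T_{j+1})$ are coordinates on the tangent space of the Grassmannian. Each of
the ten equations $f(T_i,T_j,T_k)=0$ has a differential involving at least one of these
coordinates, because any three elements of $\Z/5$ include two neighbours. No coordinate occurs in
two equations, so the differentials are independent.

\head{Regularity}
In the second family, $\Bc_W$ is defined by the first two relations (\ref{gwa}), their adjoints,
and $zz^*-z^*z=|Ma|^2-|a|^2$. It is an iterated Ore extension of $\C[a_1,a_2,a_3]$. It is thus a
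domain with a basis of ordered monomials, and hence Koszul. Evaluating $\omega$ on three elements
with $z=0$, followed by the elements $z=1$ and $z=i$ with $a=0$, gives the determinant of the three
vectors $a$. So $W$ is regular for every $M$.

For the other two families we use Drinfeld's deformation principle \cite{Dr},
\cite[Chapter 6]{PP}. It states that in the variety of quadratic algebras with fixed $\dim V$,
$\dim R$ and $\dim K_3$, a Koszul algebra has for each $n$ a Zariski neighbourhood on which, in
degrees at most $n$, the dimensions are constant and the Koszul complex stays exact.

We apply it at $\varphi=c=0$, where $\Bc_W$ is the polynomial ring, and at $W_\star$, where it is a
skew polynomial ring. Both points are regular, with $\dim R=\dim K_3=10$. At both, $\omega$ is a sum
over all the permutations of the five generators with nonzero coefficients, so the tensors
(\ref{syz}) span $K_3$.

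For any null 5-plane $\dim R\leq10$, because $Y\in W$ gives the zero relation. So $\dim R=10$ near
the two points. There $\dim K_3\leq10$ by semicontinuity, and $\dim K_3\geq10$ by (\ref{syz}). The
principle thus applies. In each degree, regularity amounts to conditions on the ranks of matrices
which are analytic in the parameters, and these conditions hold near the base point. They therefore
hold outside a proper analytic subset. It follows that $W$ is regular for almost all $(\varphi,c)$,
and for almost all null $W\subset\so(5)$ near $W_\star$.

\head{Representations in the second family}
Assume that $M$ has no eigenvalue of modulus one. Exchanging the blocks in (\ref{II}) replaces $M$
by $M^{-1}$. We may thus assume that the stable space $\Pi$ of $M$ is a plane, and that $Mw=\mu w$
with $|w|=1$ and $|\mu|>1$.

Say that $y\in\R^3$ {\it starts a chain of length $n$} if $|y|=|M^ny|=1$ and $|M^ky|<1$ for $0<k<n$.
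Such a chain gives a $*$-representation of (\ref{gwa}) on an orthonormal basis
$\xi_0,\dots,\xi_{n-1}$,
\begin{equation}\label{chain}
a\,\xi_k=(M^ky)\,\xi_k,\qquad z\,\xi_k=\big(1-|M^{k+1}y|^2\big)^{1/2}\,\xi_{k+1}.
\end{equation}

We construct many chains. The convex body $\{x\in\Pi:|M^kx|\leq1\ \forall k\geq0\}$ is bounded by
finitely many of the ellipses $|M^kx|=1$. These have different areas, so some boundary point lies on
exactly one of them. Applying the corresponding power of $M$ gives a unit vector $x\in\Pi$ with
$|M^kx|<1$ for all $k\geq1$. The unit vectors of $\Pi$ with this property contain an arc.

Fix such an $x$, put $x(s)=(x+sw)/|x+sw|$, and choose $\delta>0$ with $\delta+(1+\delta)/|\mu|<1$.
There is a $k_0$ such that, for small $s$, the stable component of $M^kx(s)$ has norm less than
$\delta$ when $k>k_0$, and $|M^kx(s)|<1$ when $1\leq k\leq k_0$. For large $n$, continuity gives
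$s_n\in(0,3|\mu|^{-n})$ with $|M^nx(s_n)|=1$. The unstable component of $M^nx(s_n)$ has norm at most
$1+\delta$. Hence
\[
|M^kx(s_n)|<\delta+(1+\delta)/|\mu|<1\qquad(k_0<k<n),
\]
and $x(s_n)$ starts a chain of length $n$.

The kernel of $\Ac_W\to A_W$ is stable under the involution and under $z\mapsto\lambda z$,
$|\lambda|=1$. If it is nonzero, it contains an element $z^lP(a)$ with $P$ a nonzero polynomial. By
(\ref{chain}), $P(M^jx(s_n))=0$ for each $j\geq0$ and all large $n$. So $P\circ M^j$ vanishes on the
great circle through $x$ and $w$. Letting $x$ vary in an arc, it vanishes on $S^2$. Thus $P$ vanishes
on the infinitely many distinct ellipsoids $M^jS^2$, which is absurd. Hence $\Ac_W\to A_W$ is
injective.

\head{Representations in the third family}
For $r\in S^4$, the assignment $x_j\mapsto r_jT_{2j}$ is a $*$-representation of $\Ac_\star$. When $r$
runs through any nonempty open set, these representations separate the elements of $\Ac_\star$. To
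see this, write an element as $\sum_Ix_IP_I(x_1^2,\dots,x_5^2)$, where $x_I$ is the ordered monomial
on $I\subset\Z/5$. The corresponding monomials in the $T_{2j}$ are linearly independent, except that
complementary sets give proportional monomials. Those two terms have opposite parity in $r$. So if
the element is killed, each $P_I(r_1^2,\dots,r_5^2)$ vanishes on $S^4$, and the element is zero.

We deform these representations by the implicit function argument of Weil \cite{We}. For
$\xi\in{\rm Hom}(V,M_4(\C))$ and $\phi\in{\rm Hom}(R,M_4(\C))$ put
\[
\Phi(\xi)=(\xi\cdot\xi)|_R,\qquad\Psi_\xi\,\phi=(\xi\cdot\phi-\phi\cdot\xi)|_{K_3},
\]
where the dot is the tensor product followed by matrix multiplication. Then $\Psi_\xi\Phi(\xi)=0$,
and $\Phi(\xi)=0$ means that $\xi$ represents $\Bc_W$. Near $W_\star$ we trivialise $V$ and $K_3$ by
analytic bases, and $R$ by letting $Y$ run through $\g\ominus W_\star$.

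Take $W=W_\star$ and $\xi_j=r_jT_{2j}$ with all $r_j\neq0$. Then $d\Phi$ and $\Psi_\xi$ are consecutive
differentials of the Koszul complex ${\rm Hom}(K_\bullet,M_4(\C))$. The space $K_n$ has a basis indexed
by the $n$-element subsets $I$ of $\Z/5$. For each of the sixteen basic monomials $m$ in the $T_j$, the
cochains whose value at $I$ lies in $\C\,m\,\xi_I$ form a subcomplex, and the complex is their direct
sum. The differential of this subcomplex is, up to signs, exterior multiplication by a covector whose
$j$-th entry is $0$ or $2$ according as $m$ commutes or anticommutes with $\xi_j$. It is exact unless
$m=1$. So $\ker\Psi_\xi$ is spanned by ${\rm im}\,d\Phi$ and by the cochains $\phi_{jk}$ which send the
relation between $x_j$ and $x_k$ to $\xi_j\xi_k$ and the other relations to zero.

Let $\vartheta$ be the antiautomorphism of $M_4(\C)$ equal to $-1$ on $\so(5)$ and to $+1$ on its
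orthogonal. For $W\subset\so(5)$ the space $R$ is stable under the flip, by (\ref{rel}). The map $\Phi$
intertwines $\xi\mapsto-\vartheta\xi$ with $\phi\mapsto\vartheta\,\phi\circ{\rm flip}$, and it is
compatible with adjoints in the same way. Let $\mathcal E$ be the real space of cochains $\phi$ fixed by
these two involutions. Then $\Phi$ maps $\so(5)^5$ to $\mathcal E$. If $\xi_k\xi_j=\pm\xi_j\xi_k$, then
$\vartheta$ multiplies $\xi_j\xi_k$ by $\pm1$, while the flip multiplies the relation by $\mp1$. So every
$\phi_{jk}$ is anti-invariant, and averaging gives
\[
\ker\Psi_\xi\cap\mathcal E=d\Phi\big(\so(5)^5\big).
\]

Let $\pi$ be a projection of $\mathcal E$ onto this subspace. Near our point $\Psi_\xi$ remains injective
on $\ker\pi$, so $\pi\Phi=0$ implies $\Phi=0$. As $\pi\Phi$ is a submersion in $\xi$, we obtain an analytic
family of $*$-representations $\xi(W,r)$ of $\Bc_W$ with $\xi(W_\star,r)=(r_jT_{2j})$. They are irreducible,
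so after rescaling they represent $\Ac_W$. In each degree, finitely many values of $r$ separate the elements
of $\Ac_\star$. By the rank argument used above, $\Ac_W\to A_W$ is injective for almost all $W$ near
$W_\star$.

\head{The parameters}
Each unit decomposable $X\in W$ gives a character $F\mapsto X$ of $A_W$. If such elements span $W$, then $W$
is the support of $F$ in $A_W$. Among such spaces, equivalence of the solutions is the same as conjugacy
under $SO(6)$.

In the first family the four elements $u=e^{i\varphi_\mu}\tau_\mu$, $t=0$, are decomposable. For
$\psi\not\equiv\varphi_\mu$ mod $\pi$ one can choose real $x_\mu$ so that, with $t=1$, $u$ is $e^{i\psi}$
times a quaternion. This gives a fifth one. The first four are bivectors $\nu_\mu\wedge q_\mu$, where the
$q_\mu$ are an orthonormal basis of $Q$ and $\nu_\mu\in N$ has angle $\varphi_\mu$. If the $\varphi_\mu$ are
distinct mod $\pi$, the ranges of their pairwise sums intersect in $N$. Since the range of any rank four
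element of $N\wedge E$ contains $N$, the space $W$ determines $N$. The data $(\mathcal L,u_0)$ in
(\ref{lag}) have $10+4$ parameters, and the stabiliser of $N$ has dimension $7$. So the seven parameters
$(\varphi,c)$ are effective.

In the second family the decomposable elements are given by $z(a-Ma)=0$ and $|a|=|Ma|$. They span $W$,
because $\det M=1$ makes the form $|a|^2-|Ma|^2$ zero or indefinite. For generic $M$ the only plane among
them is $v\wedge N=\{a=0\}$. The identity component of its stabiliser acts on $M$ by $SO(3)$-conjugation.
This leaves $8-3=5$ parameters.

In the third family the decomposable elements of $W_\star$ form the five planes $\spn(T_j,T_{j+1})$. So the
stabiliser of $W_\star$ in $O(5)$ is finite. At $T_1+T_2$ the normal space in $\so(5)$ to the cone of
decomposable bivectors is $\Lambda^2\spn(\ve_1+\ve_3,\ve_4,\ve_5)$, and $T_3,T_4,T_5$ project onto it. The
intersection with $W_\star$ is thus transverse at the five points $T_j+T_{j+1}$, which span $W_\star$. Every
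nearby $W$ is therefore spanned by decomposable elements. It also determines $H$, so there are $15-10=5$
parameters.

Finally, the faithful examples above do not have the form (\ref{I}). When $M$ has no eigenvalue of modulus
one, (\ref{gwa}) shows that no nonzero coordinate is central, whereas $t$ is central in (\ref{I}). Near
$W_\star$ the kernels $K(X)$ span $E$, whereas in the first two families they lie in a hyperplane. We
collect these results.

\begin{theorem}\label{structure}
\begin{itemize}
\item[{\rm a)}] The algebra $\Ac_W$ has the same Hilbert series as the polynomial algebra of $S^4$, and
$\ch_2(e)\neq0$ in $HH_4(\Ac_W)$, in the following cases: almost every $(\varphi,c)$ in the first family;
every $M$ in the second; $W_\star$ and almost every $W$ near it in the third.
\item[{\rm b)}] $\Ac_W$ embeds in $A_W$ for every $M$ without eigenvalue of modulus one, for $W_\star$, and
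for almost every $W$ near $W_\star$ in the third family. None of these solutions is equivalent to one of
the form (\ref{I}). In particular none is an $S^4_\theta$ or an $S^4_{\mathbf u}$.
\item[{\rm c)}] Up to equivalence, the solutions $(A_W,e)$ depend on seven real parameters in the first
family, on five in the second, and on five in the third near $W_\star$.
\end{itemize}
\end{theorem}

\section{The noncommutative geometry of the pentagonal sphere}

We turn to the equation (\ref{quartic}). The construction adapts the left and right twists of \cite{CL} to a
finite group. Twists of spectral triples by cocycles of more general groups are treated in \cite{GJ}. The
feature of the present case is that the group acts only projectively on spinors.

Let $y_j$, $j\in\Z/5$, be the coordinates of $S^4\subset\R^5$, and let $\Delta\simeq(\Z/2)^4$ be the group of
diagonal matrices in $SO(5)$. Take any $\Delta$-invariant Riemannian metric $g$ on $S^4$, with spinor space
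$\Hc$, Dirac operator $D$ and grading $\gamma_5$. The classical instanton is
\[
F_0=2e_0-1=\sum\Gamma_j\,y_j ,
\]
where the $\Gamma_j\in M_4(\C)$ are anticommuting self-adjoint unitaries with product $1$. We orient $S^4$ by
$\ch_2(e_0)$. By \cite{C} and \cite[Theorem 1]{CL}, $e_0$ satisfies (\ref{quartic}) whenever the volume form of
$g$ is the round one, normalised as there.

The element of $\Delta$ which fixes $y_j$ and reverses the other coordinates lifts to
$\kappa_j\,\kappa_1\cdots\kappa_5\in{\rm Spin}(5)$. These lifts act on the double cover of the bundle of all
oriented frames, so their relations do not depend on $g$. They give self-adjoint unitaries $U_j$ of $\Hc$ which
commute with $D$ and $\gamma_5$, and for $j\neq k$,
\[
U_jU_k=-U_kU_j,\qquad U_1\cdots U_5=1,\qquad U_jy_j=y_jU_j,\qquad U_jy_k=-y_kU_j .
\]
Thus $\Gamma_j\mapsto U_j$ defines a representation $\iota$ of $M_4(\C)$ on $\Hc$. Put $P_j=\iota(T_j)$.

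The self-adjoint operators $\hat y_j=y_jU_j$ anticommute with each other, commute with $\iota(M_4(\C))$, and
satisfy $\sum\hat y_j^2=1$. By (\ref{T}), the operators
\begin{equation}\label{rep}
x_j=-\hat y_j\,P_j
\end{equation}
satisfy (\ref{penta}). The argument with complementary monomials in Section V shows that this representation of
$\Ac_\star$ is faithful. The commutators $[D,x_j]=-[D,y_j]U_jP_j$ are bounded.

Next put $P_j'=iP_{j+2}P_{j+3}$. This self-adjoint unitary commutes with $P_j$ and anticommutes with the other
$P_k$. Likewise $\hat y_j$ commutes with $\hat y_j$ and $[D,\hat y_j]$, and anticommutes with $\hat y_k$ and
$[D,\hat y_k]$ for $k\neq j$. Hence the operators
\begin{equation}\label{opp}
x_j^0=\hat y_{2j}\,P'_{2j}
\end{equation}
commute with all the $x_k$ and all the $[D,x_k]$. Since $P_j'$ and $P_k'$ anticommute exactly when $j-k=\pm2$,
the $x_j^0$ satisfy (\ref{penta}) as well. These relations are unchanged when products are reversed, so
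(\ref{opp}) represents the opposite algebra.

We now compare $F=\sum T_jx_j$ with $F_0$. On $\C^4\ot\Hc$,
\[
F=\sum S_j\,\hat y_j,\quad S_j=-T_j\ot P_j;\qquad F_0=\sum S_j^0\,\hat y_j,\quad S_j^0=\Gamma_j\ot U_j .
\]
The $S_j$ are commuting self-adjoint unitaries, and their product is $(-1)^5i^2=1$. A word in them has zero
partial trace $\langle\ \rangle$ unless all five letters occur with the same parity. The $S^0_j$ have the same
properties. Both families commute with $D$, $\gamma_5$ and the $\hat y_k$. In a word of length five only the
permutations survive, so
\begin{equation}
\langle F[D,F]^4\rangle=\sum_{\rho\in\mathfrak S_5}\hat y_{\rho(1)}\,[D,\hat y_{\rho(2)}]\cdots[D,\hat y_{\rho(5)}]
=\langle F_0[D,F_0]^4\rangle .
\end{equation}

Moreover each family defines a representation of $(\Z/2)^4$ in $M_4(\C)\ot\iota(M_4(\C))\simeq M_{16}(\C)$ whose
character is that of the regular representation. So a unitary of this algebra conjugates $S_j$ to $S^0_j$ for
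all $j$. It commutes with $D$ and $\gamma_5$ and carries $e$ to $e_0$. The index of $eD^+e$ is therefore that of
the classical instanton. This proves the following theorem.

\begin{theorem}\label{dirac}
Let $g$ be any $\Delta$-invariant metric on $S^4$, with Dirac operator $D$.
\begin{itemize}
\item[{\rm a)}] With the action (\ref{rep}), $(\Ac_\star,\Hc,D)$ is an even spectral triple isospectral to
$(S^4,g)$. The action (\ref{opp}) of the opposite algebra commutes with $\Ac_\star$ and satisfies the order one
condition.
\item[{\rm b)}] The projection $e=\frac12(1+\sum T_jx_j)$ solves (\ref{eq}), and ${\rm Index}\,(eD^+e)=\pm1$.
\item[{\rm c)}] If $g$ has the round volume form, then
\[
\Big\langle\Big(e-\frac12\Big)[D,e]^4\Big\rangle=\gamma_5 .
\]
\end{itemize}
\end{theorem}

The metric $g$ need not have any Killing field. The isospectral deformations of \cite{CL} require an isometry
group of rank at least two.

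\section{Final remarks}

\head{The classical points}
The new examples differ from the $S^4_{\mathbf u}$ already as $C^*$-algebras, without reference to $e$. The space
of characters of $S^4_{\mathbf u}$ is the suspension of a nonempty space. It is therefore connected, and it has
at most two branch points if it is a graph. In the second family, when $1$ is not an eigenvalue of $M$, the
function $|z|$ takes exactly the values $0$ and $1$ on characters, so their space is disconnected. The characters
of the pentagonal sphere form five great circles, a graph with ten branch points.

\head{The degenerate solutions}
They cannot be omitted from Theorem \ref{main}. For example, a unitary of size $1\times3$ in (\ref{D1}) generates
the Cuntz algebra $\mathcal O_3$, which is thus an admissible quotient of $C({\rm Gr}_{2,4})$.

\head{What is not settled}
Theorem \ref{main} is a complete solution of (\ref{eq}), but we have not classified the solutions of
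(\ref{quartic}). We do not know for which parameters $[e]\notin\Z[1]$ in $K_0(A_W)$, nor whether $\Ac_W$ embeds in
$A_W$ for generic members of the first family. Theorem \ref{dirac} provides a bimodule with the order one
condition, but no real structure $J$ exchanging the two actions, so we do not claim all the axioms of a
noncommutative spin manifold for the pentagonal sphere. Finally, the proof of Theorem \ref{main} depends on
$SU(4)\simeq{\rm Spin}(6)$ and does not extend as it stands to spheres of higher dimension.

\begin{thebibliography}{99}\footnotesize
\bibitem{Ba} V.~Bavula, {\it Generalized Weyl algebras and their representations}, St.~Petersburg Math.~J. 4
(1993).
\bibitem{BB} C.~B\"ohning, H.-C.~Graf von Bothmer, {\it Formats of $6\times6$ skew matrices of linear forms with
vanishing Pfaffian}, arXiv:2210.02926.
\bibitem{BG} T.~Brzezi\'nski, C.~Gonera, {\it Non-commutative 4-spheres based on all Podle\'s 2-spheres and
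beyond}, math/0101129.
\bibitem{Com} G.~Comaschi, {\it Stable linear systems of skew-symmetric forms of generic rank $\leq4$}, Linear
Algebra Appl. 624 (2021), 121--152.
\bibitem{C} A.~Connes, {\it A short survey of noncommutative geometry}, J.~Math.~Phys. 41 (2000), 3832--3866.
\bibitem{CDV1} A.~Connes, M.~Dubois-Violette, {\it Noncommutative finite-dimensional manifolds I. Spherical
manifolds and related examples}, Commun.~Math.~Phys. 230 (2002), 539--579.
\bibitem{CDV2} A.~Connes, M.~Dubois-Violette, {\it Noncommutative finite dimensional manifolds II. Moduli space
and structure of noncommutative 3-spheres}, Commun.~Math.~Phys. 281 (2008), 23--127.
\bibitem{CL} A.~Connes, G.~Landi, {\it Noncommutative manifolds, the instanton algebra and isospectral
deformations}, Commun.~Math.~Phys. 221 (2001), 141--159.
\bibitem{Da} L.~Dabrowski, {\it The garden of quantum spheres}, math/0212264.
\bibitem{DLM} L.~Dabrowski, G.~Landi, T.~Masuda, {\it Instantons on the quantum 4-spheres $S^4_q$},
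math/0012103.
\bibitem{Dr} V.~G.~Drinfeld, {\it On quadratic commutation relations in the quasiclassical case}, Selecta
Math.~Soviet. 11 (1992).
\bibitem{DV} M.~Dubois-Violette, {\it Multilinear forms and graded algebras}, J.~Algebra 317 (2007), 198--225.
\bibitem{DHL} M.~Dubois-Violette, X.~Han, G.~Landi, {\it Principal fibrations over noncommutative spheres},
arXiv:1804.07032.
\bibitem{GJ} D.~Goswami, S.~Joardar, {\it Quantum isometry groups of noncommutative manifolds obtained by
deformation using dual unitary 2-cocycles}, SIGMA 10 (2014).
\bibitem{Hi} P.~Hivert, {\it Equation of some wonderful compactifications}, arXiv:1003.1704.
\bibitem{L} J.-L.~Loday, {\it Cyclic Homology}, Springer (1992).
\bibitem{MM} L.~Manivel, E.~Mezzetti, {\it On linear spaces of skew-symmetric matrices of constant rank},
Manuscripta Math. 117 (2005), 319--331.
\bibitem{PP} A.~Polishchuk, L.~Positselski, {\it Quadratic Algebras}, University Lecture Series 37, AMS (2005).
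\bibitem{S1} A.~Sitarz, {\it More noncommutative 4-spheres}, math-ph/0101001.
\bibitem{S2} A.~Sitarz, {\it Dynamical noncommutative spheres}, math-ph/0112042.
\bibitem{We} A.~Weil, {\it Remarks on the cohomology of groups}, Ann.~of Math. 80 (1964), 149--157.
\end{thebibliography}

\end{document}
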